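# REAL GROMOV INVARIANTS FOR MAPS FROM REAL CURVES TO GRASSMANNIANS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real maps from a real curve of any genus to the Grassmannian $G(r,2m)$ are counted, subject to arbitrary Schubert conditions at conjugate pairs of points. The signed count is given by a real form of the Vafa–Intriligator formula, and equals a complex Gromov invariant of a Grassmannian of half the size. For subbundles of a general real or quaternionic bundle the resulting lower bound is attained, in every genus and degree. This determines the least possible number of real maximal subbundles, and the least possible number of real maps in genus zero or in the presence of enough hyperplane conditions.

## 1. Introduction

The Gromov invariants defined in [B-D-W] count holomorphic maps from a fixed Riemann surface to a Grassmannian which send given points into given Schubert varieties. They are computed by the formula of Vafa and Intriligator (see [Be1], [S-T], [M-O]). When the surface and the conditions are real, the number of real maps varies with the conditions. Following Welschinger [W1], one looks for a signed count which does not vary, and then asks whether the lower bound it gives is ever reached. In this paper we construct such a count in every genus, evaluate it, and prove that it is the true minimum for a large class of problems.

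Let $C$ be a compact Riemann surface of genus $g\ge 0$ with an antiholomorphic involution $\sigma$. Fix $\varepsilon=\pm1$, $k=2m$ and $0<r<k$. Let $E\to C$ be a holomorphic bundle of rank $k$ with an antilinear lift $\tau$ of $\sigma$ such that $\tau^2=\varepsilon$. If $\varepsilon=1$, we assume throughout that the real bundle $E^\tau\to C^\sigma$ is orientable. Then $\deg E$ is even. A subbundle is called *real* if $\tau$ preserves it. When $E$ is trivial, its real subbundles of rank $r$ and degree $-d$ are the maps $f:C\to G(r,k)$ of degree $d$ with $f\sigma=\tau f$.

Let $D\subset C$ be a finite $\sigma$-invariant set. At each $p\in D$ choose a flag $V_i(p)\subset E|_p$, with $\dim V_i(p)=i$ and $\tau V_i(p)=V_i(\sigma p)$. If $p\ne\sigma p$ the flag is complete. If $p=\sigma p$, only the members of even dimension are given.

A *Schubert problem* $\alpha$ consists of $r$, $d$, and subsets $I(p)=I(\sigma p)=\{i_1<\dots<i_r\}$ of $\{1,\dots,k\}$. Its solutions are the subbundles $S$ of rank $r$ and degree $-d$ with
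$$\dim\big(S|_p\cap V_{i_t}(p)\big)\ge t,\qquad t=1,\dots,r,\quad p\in D.$$
At a non-real point $I(p)$ is arbitrary. At a real point we require that $i+1\in I(p)$ whenever $i\in I(p)$ is odd, so that only the even members of the flag matter. The associated partition is $\lambda_t(p)=k-r+t-i_t$. We always assume that the expected dimension is zero:
$$\sum_{p\in D}|\lambda(p)|=kd+r\deg E-r(k-r)(g-1).\tag{1.1}$$

Call $\alpha$ *halvable* if $r=2a$, $d=2e$, and each $I(p)$ has as many odd elements as even ones. In that case form the two $a$-element subsets
$$\{j:2j-1\in I(p)\},\qquad \{j:2j\in I(p)\}$$
of $\{1,\dots,m\}$. Their partitions are the 2-quotient of $\lambda(p)$. At a real point the two coincide, and we attach this partition to $p$. For a conjugate pair we attach one to $p$ and the other to $\sigma p$. Write $\mu(p)$ for the partition attached to $p$, and $s_{\mu(p)}$ for its Schur polynomial. Set
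$$N(\alpha)=(-1)^{e(a-1)}\sum_{Z}(z_1\cdots z_a)^{-\deg E/2}\;h(z)^{g-1}\prod_{p\in D}s_{\mu(p)}(z),\qquad h(z)=\frac{m^a}{\prod_i z_i\prod_{i\ne j}(z_i-z_j)}.\tag{1.2}$$
Here $Z=\{z_1,\dots,z_a\}$ runs over the sets of $a$ distinct $m$-th roots of unity. Thus $N(\alpha)$ is a Gromov invariant of $G(a,m)$. If $\alpha$ is not halvable, set $N(\alpha)=0$.

The precise meaning of "general" in our main result is given in §2.3.

**Theorem 1.3.** *For a general bundle $E$ with flags as above, $\alpha$ has at least $N(\alpha)$ real solutions. If $\alpha$ is halvable, the real solutions carry signs whose sum is $N(\alpha)$. For every $\alpha$ there is a nonempty open set of general $E$, of the given rank and degree, for which there are exactly $N(\alpha)$ real solutions.*

The curve, its real structure and the set $D$ are arbitrary here. For the trivial bundle we shall deduce the following two statements.

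**Theorem 1.4.** *Suppose that $g=0$, or that $d$ exceeds a constant depending only on $g$ and $k$. For general flags, at least $N(\alpha)$ real maps $C\to G(r,k)$ solve $\alpha$. If $\alpha$ is halvable, their signed count is $N(\alpha)$.*

**Theorem 1.5.** *Suppose that $g=0$, or that $\alpha$ requires $f(x)$ to lie in a hyperplane at more than $mg$ conjugate pairs of general points $x$. Then in every degree the least number of real maps solving $\alpha$, taken over all general data, is exactly $N(\alpha)$.*

As §5.3 explains, (1.2) is the part of the Vafa–Intriligator sum for $G(r,k)$ coming from the critical points fixed by $x\mapsto-x$, with the Hessian replaced by a square root. Taking $D=\emptyset$ gives the real counterpart of the count of maximal subbundles in [H].

**Corollary 1.6.** *Suppose that a general bundle of rank $2m$ and degree $\deg E$ has finitely many maximal subbundles of rank $r$, of degree $-d$. If $r$ and $d$ are even, the least number of real ones for a general $E$ equals the number of maximal subbundles of rank $r/2$ in a general complex bundle of rank $m$ and degree $\frac12\deg E$. Otherwise it is zero.*

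The closest earlier work is that of Fehér and Matszangosz [F-M]. They used a circle action to show that the signed count of a doubled Schubert problem with real flags equals the complex count for the halved problem. This is the signed count above when $g=d=0$ and all points are real, and the idea of exploiting this circle action is theirs. Other lower bounds in Schubert calculus appear in [E-G], [O-T] and [M-T]. The last of these treats conjugate pairs of osculating flags.

Real Gromov–Witten invariants in all genera were constructed by Georgieva and Zinger [G-Z] for targets of odd complex dimension, whereas $G(2a,2m)$ has even dimension. Our orientation argument is modelled on theirs. For known cases in which a signed count of real curves is sharp, see [W2] and [Ko].

The method is as follows. In §2 we regard solutions as subsheaves of a parabolic bundle, so that they form a smooth space, proper over the space of data. In §3 we orient its real part, which makes the signed count a mapping degree. The main step is in §4. There we show that for almost every $M$, each real solution in $E=M\oplus\overline M$ has the form $U\oplus\overline U$ and is transverse. The proof combines a dimension count in the manner of Schofield [Sc] with an inequality for interlaced flags. The theorems are assembled in §5.

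We do not treat odd $k$, non-orientable $E^\tau$, or conditions at real points which involve odd-dimensional subspaces. For maps in positive genus we prove sharpness only under the hypothesis of Theorem 1.5.

## 2. Moduli of parabolic subsheaves

### §2.1 Definitions

Real structures play no role in this section. Fix integers $\ell_p\ge1$ for $p\in D$. A *parabolic bundle* is a bundle $F$ with a filtration of $\ell_p$ steps on each fiber $F|_p$, repetitions being allowed. The dimensions $f_i(p)$ of the graded pieces are its *multiplicities*. Morphisms are required to preserve the filtrations.

Parabolic bundles are the locally free objects among the coherent sheaves on the orbifold with isotropy of order $\ell_p$ at $p$. From now on, sheaves, Hom and Ext are taken in this abelian category unless we say otherwise. We use the following standard facts (see [Y], [Bo], [He], [O-S]).

(a) $\operatorname{Ext}^2$ vanishes identically. A subsheaf of a bundle is a bundle. A sheaf which is not a bundle contains a simple torsion sheaf.

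(b) Rank, degree and multiplicities extend additively to all sheaves, and together they form the *class* $[F]$. At a point outside $D$, or one with $\ell_p=1$, the simple torsion sheaf has degree one and zero multiplicities. At any other point there is one simple torsion sheaf for each $i$ modulo $\ell_p$. It has $f_i=1$, $f_{i+1}=-1$ and no other nonzero multiplicities. Its degree is $1$ if $i=\ell_p$ and $0$ otherwise.

(c) The form $\chi=\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$ is given by
$$\chi(F,F')=\operatorname{rk}F\deg F'-\operatorname{rk}F'\deg F+(1-g)\operatorname{rk}F\operatorname{rk}F'-\sum_{p}\sum_{i<j}f_i(p)f'_j(p).\tag{2.1}$$

(d) The stack of sheaves of class $[F]$ is smooth of dimension $-\chi(F,F)$. In a family of bundles, the subsheaves of a given class form a Quot space which is proper over the base.

For the bundle $E$ of §1 we take $\ell_p=k$ at non-real points and $\ell_p=m$ at real points. All multiplicities of $E$ at $p$ are then equal to one number $b_p$, which is $1$ or $2$ respectively.

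A Schubert problem determines a class, also written $\alpha$, of rank $r$ and degree $-d$. Its multiplicity $s_i(p)$ is the number of elements of $I(p)$ in the $i$-th block of $b_p$ consecutive integers. We have
$$|\lambda(p)|=\sum_{i<j}s_i(p)\big(b_p-s_j(p)\big),$$
so (1.1) says that $\chi(\alpha,[E]-\alpha)=0$.

Every solution underlies a subsheaf $S\subset E$ of class $\alpha$. The quotient $Q=E/S$ is a parabolic bundle exactly when $S$ is a subbundle whose fibers lie in the open Schubert cells. In that case $\operatorname{Hom}(S,Q)$ is the tangent space to the scheme of solutions.

### §2.2 Complete families

A family of sheaves $F_t$ over a complex manifold $T$ is *complete* if the Kodaira–Spencer map onto $\operatorname{Ext}^1(F_t,F_t)$ is surjective at every point. Equivalently, the map from $T$ to the stack of sheaves is smooth.

Any two parabolic bundles of the same class belong to a connected complete family. Indeed, join their $\bar\partial$-operators by a segment. Choose a finite-dimensional affine space of operators which contains the segment and whose directions span the ordinary $H^1(\operatorname{End})$ at each point of it. Then take for $T$ the product of a small convex neighborhood of the segment with the flag manifolds at the points of $D$.

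**Lemma 2.2.** *Let $F_t$ be a complete family of bundles over $T$. Let $\mathcal F\to T$ parametrize filtrations of $F_t$ whose successive quotients $L_1,\dots,L_n$ have prescribed classes, $L_1$ being the subsheaf. Then $\mathcal F$ is smooth,
$$\dim\mathcal F=\dim T+\sum_{i<j}\chi(L_i,L_j),$$
and the Kodaira–Spencer map onto $\bigoplus_i\operatorname{Ext}^1(L_i,L_i)$ is surjective.*

*Proof.* Since $\operatorname{Ext}^2=0$, the stack of filtered sheaves is an iterated vector bundle stack over the product of the stacks of the $L_i$. Its relative dimension is $-\sum_{i>j}\chi(L_i,L_j)$. By completeness, $\mathcal F$ is smooth over the stack of filtered sheaves, of relative dimension $\dim T+\chi(F_t,F_t)$. All three assertions follow. ∎

For $n=2$ we write $\pi:\mathcal Q\to T$ for this space. Its relative tangent complex at $S\subset F_t$ is $R\operatorname{Hom}(S,Q)$, where $Q=F_t/S$. In particular there is an exact sequence
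$$0\to\operatorname{Hom}(S,Q)\to T_S\mathcal Q\xrightarrow{d\pi}T_tT\to\operatorname{Ext}^1(S,Q)\to0.\tag{2.3}$$

We also need a consequence of (d). Suppose that a manifold $B$ carries two families $L$, $L'$ of the same class, and that their joint Kodaira–Spencer map is surjective. The space of isomorphisms $L'_b\to L_b$ is the pullback of the diagonal of the stack. It is therefore a manifold, and
$$\dim\operatorname{Isom}(L',L)=\dim B+\chi(L,L).\tag{2.4}$$

### §2.3 General bundles

Call a bundle $F$ *unobstructed* if $\operatorname{Ext}^1(S,F/S)=0$ for every subsheaf $S$. There are only countably many classes. So by (2.3) and Sard's theorem, almost every member of a complete family is unobstructed.

Suppose now that $F$ has rank $k$ and that all its multiplicities at $p$ equal $b_p$. Let $\alpha$ be a class with $0\le s_i(p)\le b_p$ and $\chi(\alpha,[F]-\alpha)=0$.

**Definition 2.5.** $F$ is *general* for $\alpha$ if, for every subsheaf $S$ of class $\alpha$, the quotient $F/S$ is a bundle and $\operatorname{Hom}(S,F/S)=0$.

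Thus the solutions are finite in number and transverse, and the Quot compactification adds no further points.

**Proposition 2.6.** *An unobstructed $F$ is general. In a complete family, the members which are not general form a nowhere dense closed analytic subset. The number of solutions is the same for all general $F$ of a given class.*

*Proof.* Let $F$ be unobstructed and let $S$ have class $\alpha$. Since $\chi(S,F/S)=0$ and $\operatorname{Ext}^1(S,F/S)=0$, we have $\operatorname{Hom}(S,F/S)=0$.

If $F/S$ is not a bundle, enlarge $S$ to $S'$ with $S'/S$ simple. Observe that
$$\sum_{i<j}s_i(b_p-s_j)=b_p\sum_i(\ell_p-i)s_i-\tfrac12\Big(r^2-\sum_is_i^2\Big),\qquad b_p\ell_p=k.$$
By (b) and (2.1), $\chi(S',F/S')$ equals $-k$ if $S'/S$ is an ordinary skyscraper. Otherwise it equals
$$-(b_p+1+s_i-s_{i+1}),$$
with indices read cyclically. Both numbers are negative, which contradicts unobstructedness.

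The points of $\mathcal Q$ which violate Definition 2.5 form a closed analytic set. Its image is closed and analytic because $\pi$ is proper, and it has measure zero by what we have just shown. Over the complement $\pi$ is a finite covering. The last assertion follows by placing two general bundles in a connected complete family. ∎

## 3. Real structures

### §3.1 Real families

For a sheaf $F$, let $\overline F$ denote the pullback by $\sigma$ of its complex conjugate. This is an exact antilinear involution of our category. It preserves rank, degree and $\chi$, and the multiplicities of $\overline F$ at $p$ are those of $F$ at $\sigma p$.

By [B-H-H], §4, a smooth bundle with a lift $\tau$ is classified by its rank and degree, together with $w_1(E^\tau)$ when $\varepsilon=1$. Our hypotheses therefore allow us to fix a smooth identification
$$E=M\oplus\overline M,\qquad \tau(x,y)=(\varepsilon\bar y,\bar x),\tag{3.1}$$
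where $M$ has rank $m$ and degree $\frac12\deg E$.

The $\bar\partial$-operators commuting with $\tau$ form a real affine space. The $\tau$-invariant systems of flags form a product of real, complex and quaternionic flag manifolds, and this product is connected. So the construction of §2.2 can be carried out equivariantly. It places any two sets of real data in a complete family $T$ with an antiholomorphic involution whose fixed locus $T^\tau$ is connected.

A nowhere dense analytic subset of $T$ meets $T^\tau$ in a nowhere dense set. Hence the general members are open and dense in $T^\tau$.

Taking fixed loci in $\pi:\mathcal Q\to T$ gives a proper map of real manifolds of equal dimension,
$$\pi^\tau:\mathcal Q^\tau\to T^\tau.\tag{3.2}$$
By (2.3), a real subsheaf $S$ is a regular point exactly when $\operatorname{Hom}(S,Q)=0$. The relative determinant line of (3.2) is
$$\Lambda(S,E)=\big(\det R\operatorname{Hom}(S,E)\otimes\det R\operatorname{Hom}(S,S)^{-1}\big)^\tau.$$
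This line makes sense for any parabolic bundle $S$ of class $\alpha$ with a lift $\tau$ satisfying $\tau^2=\varepsilon$, whether or not $S$ is embedded in $E$.

### §3.2 Orientations

**Proposition 3.3.** *If $\alpha$ is halvable, the lines $\Lambda(S,E)$ can be oriented continuously in $S$ and $E$, and compatibly with isomorphisms of $S$.*

*Proof.* We must show that $\Lambda$ is orientable along every loop. A loop is a family over $C\times S^1$ in which $S$ may be twisted, while the smooth bundle underlying $E$ is the constant bundle (3.1).

First we remove the flags. For $F=S$ or $E$, the sheaf of parabolic maps $S\to F$ has finite colength in the ordinary bundle $S^*\otimes F$. The invariant part of the quotient at a conjugate pair is a complex vector space, hence is oriented.

At a real point, the invariant part is filtered by spaces $\operatorname{Hom}(\operatorname{gr}_iS,\operatorname{gr}_jF)^\tau$. Since $\alpha$ is halvable, each nonzero graded piece has dimension two. For $\varepsilon=1$, the structure group $GL_2(\mathbb R)\times GL_2(\mathbb R)$ acts on such a space with positive determinant. For $\varepsilon=-1$, the structure group $GL_1(\mathbb H)\times GL_1(\mathbb H)$ is connected. So these spaces are orientable along the loop.

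It remains to treat the real determinant lines of the $\bar\partial$-operators on $S^*\otimes E$ and on $\operatorname{End}S$. Real operators form an affine space, so only the underlying smooth equivariant bundles matter.

By (3.1), $S^*\otimes E$ is the sum of $S^*\otimes M$ and its conjugate. For an operator which respects this splitting, the real kernel and cokernel are complex vector spaces. Its determinant line is therefore orientable.

We claim that $\operatorname{End}S$ is equivariantly trivial on $C\times S^1$, which will finish the proof. Its determinant is trivial. The fixed locus $C^\sigma\times S^1$ is a union of tori.

- If $\varepsilon=1$, the real part of $\operatorname{End}S$ on these tori is $R^*\otimes R$ with $R=S^\tau$. The splitting principle gives $w_1=0$ and $w_2=(r-1)w_1(R)^2$, and squares vanish on a torus.
- If $\varepsilon=-1$, the real part is associated to an $Sp(a)$-bundle, and such a bundle is trivial on a surface.

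In both cases the real part has an oriented trivialization. The remaining cells of $C\times S^1$ have dimension at most three and are exchanged in pairs by $\sigma$. Since $SU(r^2)$ is 2-connected, the trivialization extends equivariantly. ∎

We normalize the orientation as follows. Choose one point from each conjugate pair in $D$, and call the chosen set $D_+$. From now on $M$ denotes a parabolic bundle whose multiplicities are
$$(1,1,\dots,1)\ \text{ at real points},\qquad(1,0,1,0,\dots)\ \text{ at }p\in D_+,\qquad(0,1,0,1,\dots)\ \text{ at }\sigma p.\tag{3.4}$$
Then $M\oplus\overline M$ has the class of $E$. At non-real points its flag interlaces those of $M$ and $\overline M$.

If $\alpha$ is halvable, define a class $\beta$ of rank $a$ and degree $-e$. At a real point its multiplicities are $s_i/2$. At $p\in D_+$ they are $s_i$ for odd $i$ and zero for even $i$, and at $\sigma p$ the reverse holds. Deleting the repeated steps in (3.4) turns $M$ into a bundle with complete flags. It also turns $\beta$ into the Schubert problem with partitions $\mu(p)$, which we call the *halved problem*. Subsheaves of class $\beta$, and morphisms and extensions between the bundles concerned, are unaffected by this deletion.

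The pairs $(U\oplus\overline U,\,M\oplus\overline M)$, with $U$ any bundle of class $\beta$, form a connected set. On this set
$$R\operatorname{Hom}(U\oplus\overline U,F)^\tau=R\operatorname{Hom}(U,F),$$
so $\Lambda$ has a complex orientation. We choose the orientation of Proposition 3.3 to agree with it. On the other components of the space of pairs, any choice will do.

At a regular point $S\subset E$, the map $R\operatorname{Hom}(S,S)\to R\operatorname{Hom}(S,E)$ is a quasi-isomorphism. It gives a nonzero element of $\Lambda(S,E)$, and the *sign* of $S$ is the sign of this element.

**Corollary 3.5.** *If $\alpha$ is halvable, the sum of the signs over a fiber of (3.2) is the same for all regular values. A regular point of the form $U\oplus\overline U\subset M\oplus\overline M$, with $U\subset M$ of class $\beta$, has sign $+1$.*

*Proof.* The map (3.2) is proper and relatively oriented, and its target is connected. The sum is its degree. At a point of the stated form, the quasi-isomorphism above is the complex linear map $R\operatorname{Hom}(U,S)\to R\operatorname{Hom}(U,E)$, so it preserves the complex orientations. ∎

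## 4. Split bundles

In this section $\alpha$ need not be halvable. We study the real subsheaves of $M\oplus\overline M$, where $M$ has the multiplicities (3.4).

### §4.1 An inequality

Put $\eta_i=(-1)^{i+1}$.

**Lemma 4.1.** *Suppose that $[M]=[A]+[L]+[Y]$ and $[\overline L]=[L]$. For $p\in D_+$, let $u_i(p)$ be the $i$-th multiplicity of $A$ at $p$ minus its $i$-th multiplicity at $\sigma p$. Then
$$\chi(A,\overline Y)-\chi(A,Y)=\tfrac12\sum_{p\in D_+}\sum_{i=1}^k u_i(p)\big(u_i(p)-\eta_i\big)\ \ge 0.$$
Equality holds exactly when every $u_i(p)$ is $0$ or $\eta_i$.*

*Proof.* Define $v_i(p)$ in the same way from $Y$. The sheaves $Y$ and $\overline Y$ have the same rank, the same degree, and the same multiplicities at real points. So by (2.1) the left side is
$$\sum_{p\in D_+}\sum_{i<j}u_i(p)v_j(p).$$
Fix $p$. Since $[\overline L]=[L]$, (3.4) gives $v_j=\eta_j-u_j$. Also $\sum_iu_i=0$. The sum $\sum_{j>i}\eta_j$ is $-1$ for odd $i$ and $0$ for even $i$, because $k$ is even. Therefore
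$$\sum_{i<j}u_iv_j=-\sum_{i\text{ odd}}u_i+\tfrac12\sum_iu_i^2=\tfrac12\sum_iu_i(u_i-\eta_i).$$
The $u_i$ are integers, so each term is nonnegative. ∎

### §4.2 A dimension count

Consider subsheaves $A\subset B\subset M$, and put $L=B/A$ and $Y=M/B$. Call such a filtration *exceptional* if $L\neq0$, if $[A]+[\overline A]+[L]=\alpha$, and if one of the following exists:

(i) an isomorphism $\theta:\overline L\to L$ with $\theta\bar\theta=\varepsilon$;

(ii) a subsheaf $L_1\subset L$, with quotient $L_2$, and an isomorphism $\theta:\overline{L}_2\to L_1$.

In both cases $[\overline L]=[L]$.

**Proposition 4.2.** *In a complete family $\{M_t\}_{t\in T}$, almost every member has no exceptional filtration.*

*Proof.* We may fix the classes of all the pieces. Set
$$c=2\chi(A,L)+2\chi(L,Y)+2\chi(A,Y)+\chi(L,L).$$
The class $[E]-\alpha$ is $[Y]+[\overline Y]+[L]$. Expanding $\chi(\alpha,[E]-\alpha)=0$, and using the invariance of $\chi$ under conjugation, we find
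$$c=-2\chi(A,\overline Y).\tag{4.3}$$

Suppose first that $\chi(A,Y)<0$. If $M_t$ is unobstructed and has such a filtration, then $\operatorname{Ext}^1(B,Y)=0$. This group surjects onto $\operatorname{Ext}^1(A,Y)$, since $\operatorname{Ext}^2=0$. Hence $\chi(A,Y)\ge0$, a contradiction. So these classes occur only over a set of measure zero.

We may therefore assume $\chi(A,Y)\ge0$. Lemma 4.1 and (4.3) then give $c\le0$.

Let $X$ be the space of all the data in (i), or in (ii), including $t$ and $\theta$. We claim that $X$ is a real manifold with
$$\dim_{\mathbb R}X=\dim_{\mathbb R}T+c.\tag{4.4}$$

In case (i), let $\mathcal F$ be the space of filtrations with pieces $A,L,Y$. The conjugate manifold $\overline{\mathcal F}$ carries the family $\overline L$. By Lemma 2.2 and (2.4), the triples $(f,f',\theta)$ with $\theta:\overline{L_{f'}}\to L_f$ an isomorphism form a complex manifold over $\mathcal F\times\overline{\mathcal F}$. Its dimension is $2\dim\mathcal F+\chi(L,L)$. The space $X$ is the fixed locus of the antiholomorphic involution
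$$(f,f',\theta)\mapsto(f',f,\varepsilon\bar\theta^{-1}).$$
The formula for $\dim\mathcal F$ in Lemma 2.2 now gives (4.4).

In case (ii), let $\mathcal F$ be the space of filtrations with pieces $A,L_1,L_2,Y$. Over $\mathcal F\times\overline{\mathcal F}$ consider pairs of isomorphisms
$$\theta_1:\overline{L_{2,f'}}\to L_{1,f},\qquad\theta_2:\overline{L_{1,f'}}\to L_{2,f}.$$
By Lemma 2.2 and two applications of (2.4), they form a complex manifold of dimension $2\dim\mathcal F+\chi(L_1,L_1)+\chi(L_2,L_2)$. The space $X$ is the fixed locus of
$$(f,f',\theta_1,\theta_2)\mapsto(f',f,\bar\theta_2^{-1},\bar\theta_1^{-1}).$$
Compared with case (i), $\dim\mathcal F$ contains the extra term $\chi(L_1,L_2)$. Since $[\overline L_2]=[L_1]$, we have $\chi(L_1,L_2)=\chi(L_2,L_1)$. Thus
$$2\chi(L_1,L_2)+\chi(L_1,L_1)+\chi(L_2,L_2)=\chi(L,L),$$
and (4.4) holds again.

Finally, the circle acts on $X$ by $\theta\mapsto\zeta\theta$ for $|\zeta|=1$. This preserves the equation $\theta\bar\theta=\varepsilon$. The action is free because $L\ne0$, and it preserves the fibers of $X\to T$. Hence the derivative of $X\to T$ has a nonzero kernel at every point. Since $c\le0$, the derivative is nowhere surjective. By Sard's theorem the image has measure zero. ∎

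### §4.3 The real subsheaves

**Theorem 4.5.** *Let $M$ be unobstructed and without exceptional filtrations, and put $E=M\oplus\overline M$. If $\alpha$ is not halvable, $E$ has no real subsheaf of class $\alpha$. If $\alpha$ is halvable, the real subsheaves of class $\alpha$ are exactly the $U\oplus\overline U$ with $U\subset M$ of class $\beta$, and each is a regular point of (3.2).*

*Proof.* Let $S$ be a real subsheaf of class $\alpha$. Put $A=S\cap M$, and let $B$ be the projection of $S$ to $M$. Since $\tau$ exchanges the summands, $S\cap\overline M=\overline A$, and the projection of $S$ to $\overline M$ is $\overline B$.

With $L=B/A$, it follows that $S/(A\oplus\overline A)\subset L\oplus\overline L$ is the graph of an isomorphism $\theta:\overline L\to L$. By (3.1), the invariance of this graph under $\tau$ means that $\theta\bar\theta=\varepsilon$. If $L\ne0$, the filtration $A\subset B$ is exceptional of type (i). Hence $L=0$, and $S=U\oplus\overline U$ with $U=A$.

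Let $W=M/U$. Then
$$0=\chi(S,E/S)=2\chi(U,W)+2\chi(U,\overline W).$$
Unobstructedness gives $\chi(U,W)\ge0$, and Lemma 4.1 gives $\chi(U,\overline W)\ge\chi(U,W)$. So both numbers vanish, and equality holds in Lemma 4.1.

For $p\in D_+$, the $i$-th multiplicities of $U$ at $p$ and $\sigma p$ are nonnegative, and their sum is $s_i(p)\in\{0,1\}$. When $s_i(p)=1$ their difference is nonzero, so it equals $\eta_i$. Thus the odd elements of $I(p)$ give the multiplicities of $U$ at $p$, and the even elements give those at $\sigma p$. In particular there are $\operatorname{rk}U$ of each. The rank and degree of $S$, and its multiplicities at real points, are twice those of $U$. We conclude that $\alpha$ is halvable and $[U]=\beta$. Conversely, every $U$ of class $\beta$ gives a real subsheaf of class $\alpha$.

It remains to show that $\operatorname{Hom}(S,E/S)=0$. This space is the sum of $\operatorname{Hom}(U,W)$, $\operatorname{Hom}(U,\overline W)$ and their conjugates. The first vanishes because $\chi(U,W)=0$ and $\operatorname{Ext}^1(U,W)=0$.

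Suppose that $\varphi:U\to\overline W$ is nonzero. Let $A=\ker\varphi$, and let $B\supset U$ be the subsheaf of $M$ for which $\overline{B/U}=\operatorname{im}\varphi$. Put $L_1=U/A$ and $L_2=B/U$. Then $\varphi$ identifies $L_1$ with $\overline L_2$, and
$$[A]+[\overline A]+[L_1]+[L_2]=[U]+[\overline U]=\alpha.$$
This is an exceptional filtration of type (ii), which is excluded. ∎

## 5. Intersection numbers

### §5.1 The halved problem

We shall use elementary modifications of the trivial bundle. Let $F$ be the kernel of a surjection $\mathcal O^{\,l}\to\bigoplus_{j=1}^n\mathbb C_{x_j}$, given by distinct points $x_j\notin D$ and hyperplanes in $\mathbb C^l$.

**Lemma 5.1.** *Let the points, the hyperplanes and the flags at $D$ vary. The resulting family is complete wherever $H^1(F^*)=0$. This holds on a dense Zariski open set if $n\ge lg$.*

*Proof.* For the underlying ordinary bundles, the Kodaira–Spencer map is the connecting map
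$$\operatorname{Hom}(F,\mathcal O^l/F)\to\operatorname{Ext}^1(F,F).$$
Its cokernel injects into $H^1(F^*)^l$. Varying the flags supplies the remaining parabolic deformations.

The dual of $H^1(F^*)$ is $H^0(F\otimes K_C)$, which has dimension $lg$ when $n=0$. Each general modification lowers this dimension by one until it vanishes. ∎

If $\alpha$ is halvable, equality holds in Lemma 4.1 for the classes $\beta$, $0$ and $[M]-\beta$. Hence
$$4\chi(\beta,[M]-\beta)=\chi(\alpha,[E]-\alpha)=0,$$
and the halved problem has expected dimension zero. The next statement is essentially known (cf. [H]).

**Proposition 5.2.** *For a general $M$ the halved problem has $N(\alpha)$ solutions.*

*Proof.* Write $\deg M=-n$. Twisting by a line bundle of degree $-1$ replaces $(n,e)$ by $(n+m,e+a)$. This changes neither the number of solutions nor (1.2), so we may take $n$ and $e$ large. By Lemma 5.1 and Proposition 2.6, we may take $M\subset\mathcal O^m$ to be a modification at points $x_1,\dots,x_n$.

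Work on the ordinary Quot scheme of subsheaves $U\subset\mathcal O^m$ of rank $a$ and degree $-e$. The condition $U\subset M$ is the vanishing of one section of each of the bundles $U^*|_{x_j}$. The condition at $p\in D$ is a degeneracy locus of class $s_{\mu(p)}(U^*|_p)$ ([Fu], §14.3).

Since $M$ is general, these loci meet in the reduced finite set of solutions. At a solution the parabolic $\operatorname{Ext}^1(U,M/U)$ vanishes. So does its quotient, the ordinary $\operatorname{Ext}^1(U,M/U)$, and hence so does $\operatorname{Ext}^1(U,\mathcal O^m/U)$. Thus the Quot scheme is unobstructed at these points. The number of solutions is therefore
$$\int_{[\mathrm{Quot}]^{\mathrm{vir}}}c_a(U^*|_x)^n\prod_{p\in D}s_{\mu(p)}(U^*|_p).$$

The Vafa–Intriligator formula, in the form of [M-O], Theorem 3, states that a symmetric polynomial $R$ of top degree in the Chern roots of $U^*|_x$ integrates to
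$$(-1)^{e(a-1)}\sum_ZR(z)\,h(z)^{g-1}.$$
This gives (1.2). ∎

*Proof of Theorem 1.3.* Choose $M$ in a complete family so that it is unobstructed and has no exceptional filtration. If $\alpha$ is halvable, require also that $M$ be general for the halved problem. By §2.3 and Proposition 4.2, almost every member qualifies.

Put $E_0=M\oplus\overline M$. By Theorem 4.5 and Proposition 5.2, $E_0$ is a regular value of (3.2) with exactly $N(\alpha)$ preimages. By Corollary 3.5 these all have sign $+1$.

Any general $E$ lies with $E_0$ in a family as in §3.1, and it is a regular value. So for halvable $\alpha$ its signed count is $N(\alpha)$. The lower bound follows, and it is vacuous when $\alpha$ is not halvable.

Since (3.2) is proper, every member of $T^\tau$ close to $E_0$ has exactly $N(\alpha)$ real subsheaves of class $\alpha$. The general members are open and dense, so the bound is attained on a nonempty open set of them. ∎

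Corollary 1.6 is the case $D=\emptyset$.

### §5.2 Maps to Grassmannians

If $g=0$, varying the flags on a trivial bundle gives a complete family. Theorems 1.4 and 1.5 then follow from the proof just given, with $M$ trivial as an ordinary bundle. So we assume $g\ge1$.

By [B-D-W], Theorem 4.28, there is a constant $d_0$ such that for $d\ge d_0$ the space $\mathcal M(d)$ of maps to $G(r,k)$ is irreducible and generically reduced of dimension
$$\rho(d)=kd-r(k-r)(g-1).$$
In every degree $\dim\mathcal M(d)\le\rho(d)+r(k-r)g$, because the tangent bundle of the Grassmannian is globally generated.

*Proof of Theorem 1.4.* By Theorem 1.3, it suffices to show that $\mathcal O^k$ with general complex flags is general for $\alpha$ when $d\ge d_0+r(k-r)g$. Indeed, the invariant systems of flags are Zariski dense among all systems of flags. We follow Bertram's moving lemma [Be2]. At real points, refine the flags to complete ones.

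Let $S$ have class $\alpha$, and let $S'$ be its saturation as an ordinary subsheaf. Write $\delta_p$ for the length of $S'/S$ at $p$, and $\delta$ for the total length. The kernel of $S|_p\to\mathbb C^k/V_{i_t}(p)$ has dimension at least $t$, so
$$\dim\big(S'|_p\cap V_{i_t}(p)\big)\ge t-\delta_p.$$
Hence $S'|_p$ lies in a Schubert variety whose partition satisfies $\lambda'_t\ge\lambda_{t+\delta_p}-\delta_p$ for $t\le r-\delta_p$. Summing over $t$ gives
$$|\lambda'|\ge|\lambda(p)|-(k-1)\delta_p.$$
The same inequality holds trivially when $\delta_p\ge r$.

Thus $S'\in\mathcal M(d-\delta)$ satisfies Schubert conditions of total codimension at least $\rho(d-\delta)+\delta$. If $\delta>0$, this exceeds $\dim\mathcal M(d-\delta)$: use the general bound when $\delta>r(k-r)g$, and the inequality $d-\delta\ge d_0$ otherwise. Kleiman's theorem [Kl] excludes this for general flags.

So $\delta=0$. The same theorem shows that the solutions lie in the smooth locus of $\mathcal M(d)$ and in the open cells, and that they are transverse. ∎

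*Proof of Theorem 1.5.* Suppose that the hyperplane conditions occur at $n>mg$ conjugate pairs. Remove these points from $D$, and let $\alpha_0$ be the remaining problem. Let $E\subset\mathcal O^k$ be the modification at the $2n$ points defined by the hyperplanes. It has degree $-2n$, and it is orientable along $C^\sigma$ when $\varepsilon=1$.

For $r=2a$, the 2-quotient of the partition $(1^r)$ consists of $(1^a)$ and the empty partition. Each pair of hyperplanes therefore contributes the factor $z_1\cdots z_a$ to (1.2). So $N(\alpha)$ for $\mathcal O^k$ equals $N(\alpha_0)$ for $E$. If $r$ is odd, both numbers are zero.

We first identify the two problems for general complex data. Since $2n-1\ge kg$, Lemma 5.1 applies to $E$ and to each bundle $E'$ obtained by omitting one modification. So for almost all data these bundles are unobstructed.

A map solving $\alpha$ gives a solution of $\alpha_0$ in $E$. Conversely, let $S\subset E$ solve $\alpha_0$. If $S$ is not a subbundle of $\mathcal O^k$, then it is not saturated in one of the bundles $E'$. It is then contained with colength one in some $S'\subset E'$, and (2.1) gives
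$$\chi(S',E'/S')=r-k<0.$$
This is impossible, so the two problems have the same solutions. The data for which this fails, or for which $E$ is not general, form a constructible set of measure zero. They therefore lie in a proper subvariety, which general real data avoid. The lower bound now follows from Theorem 1.3.

To attain it, let $M\subset\mathcal O^m$ be a modification at $n$ non-real points $x_j$, no two of them conjugate, along hyperplanes $H_j\subset\mathbb C^m$. By Lemma 5.1 we may choose these data and the flags so that $H^1(M^*)=0$ and $M$ is as in the proof of Theorem 1.3.

Then $M\oplus\overline M$ is the modification of $\mathcal O^k$ along the hyperplanes $H_j\oplus\overline{\mathbb C^m}$ at the $x_j$, and along their conjugates at the $\sigma x_j$. By Lemma 5.1 the family of modifications is complete near this point. So all nearby general real data have exactly $N(\alpha)$ real solutions. ∎

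### §5.3 Computations

We first compare (1.2) with the complex formula. The latter is a sum over the sets of $r$ distinct $k$-th roots of unity. The sets invariant under $x\mapsto-x$ have the form $\{\pm x_1,\dots,\pm x_a\}$, and they correspond to our sets $Z$ through $z_i=x_i^2$. At such a point the function which plays the role of $h$ for $G(r,k)$ takes the value
$$\frac{(2m)^{2a}}{\prod_i4z_i^2\;\prod_{i\ne j}(z_i-z_j)^2}=h(z)^2.$$

By Littlewood's factorization, $s_\lambda(x,-x)$ vanishes unless the corresponding set $I$ has as many odd elements as even ones. In that case it equals $\pm s_{\mu'}(z)s_{\mu''}(z)$, where $(\mu',\mu'')$ is the 2-quotient of $\lambda$. Up to an overall sign, then, the real count is obtained from the complex one in three steps:

- keep only the symmetric critical points;
- take a square root of the Hessian factor and of the class at each real point;
- insert one Schubert class for each conjugate pair.

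*Maps to $G(2,2m)$.* Here $a=1$ and (1.2) gives $N(\alpha)=m^g$ for every halvable problem. When all the points are non-real, $\alpha$ is halvable exactly when $d$ and all the $|\lambda(p)|$ are even. Under the hypothesis of Theorem 1.5, the least number of real maps is then $m^g$, and in all other cases it is zero.

*Bundles of rank four.* Take $k=4$, $r=2$ and $D=\emptyset$. The complex formula gives
$$2^{3g-1}+(-1)^d\,2^{2g-1}$$
maximal subbundles. By Corollary 1.6, the least number of real ones is $2^g$ for even $d$ and zero for odd $d$. For instance, in genus two with $d$ even, at least $4$ of the $40$ maximal subbundles are real, and there are general bundles with exactly $4$.

*Elliptic curves.* Let $g=1$, and consider maps of degree $2e$ to $G(4,2m)$. Impose $n>m$ general conjugate pairs of hyperplane conditions, and $me-2n$ conjugate pairs of conditions with partition $(2)$. These halve to $(1,1)$ and $(1)$ respectively. The least number of real maps is therefore the complex invariant of $G(2,m)$ in degree $e$ computed in [B-D-W], Theorem 1.7:
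$$(-1)^{e+1}m\,2^{me-2n-1}+(-1)^e\frac{m^2}{2}\sum_{n/m\le j\le e-n/m}\binom{me-2n}{mj-n}.$$
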